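\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\newtheorem*{chr}{Characterization of arbitrary colorings}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{question}[thm]{Question}
\newcommand{\om}{\omega}
\newcommand{\sse}{\subseteq}
\newcommand{\bK}{\mathbf K}
\newcommand{\bT}{\mathbb T}
\newcommand{\bD}{\mathbb D}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\M}{\mathcal M}
\newcommand{\re}{\mathord\restriction}
\newcommand{\cat}{{}^\frown}
\newcommand{\tr}[1]{\langle #1\rangle}
\newcommand{\dn}{\mathord\downarrow}
\newcommand{\Fraisse}{Fra\"iss\'e}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\acl}{acl}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\ran}{ran}

\begin{document}
\title[Beyond SDAP$^+$]{Big Ramsey structures and canonical colorings beyond SDAP$^+$}
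\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Coulson, Dobrinen, and Patel proved that binary \Fraisse\ structures with SDAP$^+$ have finite big Ramsey degrees and admit big Ramsey structures. We widen the scope of this theorem and strengthen its conclusion. We prove that every binary \Fraisse\ structure with a simple theory admits a big Ramsey structure. We then describe the colorings with arbitrarily many colors, both of finite substructures and, for Borel colorings, of infinite ones. On a suitable subcopy, the color of a substructure amounts to a subtree of the tree it generates, a set of its levels, and a finite label. This description holds for binary simple structures, binary structures with SDAP$^+$, unrestricted structures of every arity, and their free superpositions.
\end{abstract}
\maketitle

\section{Introduction}

Ramsey's theorem concerns colorings with finitely many colors. Erd\H os and Rado found what remains true when this restriction is lifted.

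\begin{thm}[Erd\H os--Rado, \cite{ER}]
For every coloring $c$ of the increasing $n$-tuples of natural numbers there are an infinite set $N$ and a set $I\sse n$ such that, for tuples from $N$, $c(\bar x)=c(\bar y)$ if and only if $x_i=y_i$ for all $i\in I$.
\end{thm}

Pr\"omel and Voigt \cite{PV} extended this to Borel colorings of infinite sets. This paper concerns the analogues of these theorems for \Fraisse\ structures. All languages are finite and relational, and \emph{binary} means of arity at most two.

The \emph{big Ramsey degree} of a finite structure $\mathbf A$ in $\bK$ is the least $t$ such that every finite coloring of the copies of $\mathbf A$ takes at most $t$ values on some subcopy of $\bK$. A \emph{big Ramsey structure} is one expansion of $\bK$ which witnesses all these degrees. By a theorem of Zucker \cite{Zu}, its existence gives $\mathrm{Aut}(\bK)$ a metrizable universal completion flow. Coulson, Dobrinen, and Patel \cite[Theorem 1.3]{CDP} obtained big Ramsey structures for binary structures with the amalgamation property SDAP$^+$. They introduced a labeled variant, LSDAP$^+$, for the classes $\mathcal{COE}_{n,p}$ of linear orders with $n$ nested convex equivalence relations and $p$ vertex colors.

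We use a different hypothesis, the existence of a \emph{tree coding} (Definition \ref{def.coding}). It places no restriction on arity and does not require disjoint amalgamation.

\begin{thm}\label{thm.A}
The following structures have tree codings:
\begin{enumerate}
\item[(a)] every binary \Fraisse\ structure whose theory is simple;
\item[(b)] every binary \Fraisse\ structure with SDAP$^+$;
\item[(c)] the \Fraisse\ limits of the classes $\mathcal{COE}_{n,p}$;
\item[(d)] the \Fraisse\ limits of unrestricted classes, in any arity;
\item[(e)] every free superposition of finitely many structures from (a)--(d) whose ages have disjoint amalgamation.
\end{enumerate}
All of them have finite big Ramsey degrees. The binary ones admit big Ramsey structures, so their automorphism groups have metrizable universal completion flows.
\end{thm}

A tree coding assigns to each set $X$ of vertices a set of nodes $\cl(X)$, the set $L(X)$ of their lengths, and a \emph{shape}. The $n$-element sets have finitely many shapes.

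\begin{thm}\label{thm.B}
Let $\bK$ have a tree coding. Let $c:2^K\to2^\om$ be a Borel coloring of the subsets of $\bK$, and let $I$ be a finite set of shapes of finite or infinite subsets. Then there are an embedding $e:\bK\to\bK$, an equivalence relation $\approx$ on $I$, and, for each $X$ with shape in $I$, a downward closed set $V(X)$ of initial segments of members of $\cl(X)$ and a set $\Lambda(X)\sse L(X)$, with the following property. If $X$ and $Y$ have shapes $A,B\in I$, then
\[
c(e[X])=c(e[Y])\iff A\approx B,\ \ V(X)=V(Y),\text{ and }\Lambda(X)=\Lambda(Y).
\]
If the shapes in $I$ are finite, then $c$ may be arbitrary, and the positions of $V(X)\cap\cl(X)$ in $\cl(X)$ and of $\Lambda(X)$ in $L(X)$ may be taken to depend only on the shape of $X$.
\end{thm}

For SDAP$^+$ structures, the shapes are the similarity types of \cite{CDP}. The finite case then reads as follows.

\begin{chr}
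Let $\bK$ be a binary structure with SDAP$^+$, represented by a diagonal antichain, and color its $n$-element subsets with any number of colors. After composing the coloring with an embedding of $\bK$ into itself, one can mark some nodes and some levels in each similarity type, and partition the similarity types, so that two sets have the same color exactly when their types lie in the same part and their marked nodes and marked levels coincide.
\end{chr}

We now discuss earlier work. Part (a) of Theorem \ref{thm.A} rests on Koponen's analysis of forking \cite{K16,K18}. The closest precursor of our construction is \cite{K17}, where binary simple structures are interpreted in random structures under further assumptions, such as primitivity. Finiteness of the degrees in (d) is due to Balko, Chodounsk\'y, Hubi\v cka, Kone\v cn\'y, and Vena \cite{BCHKV} and to Braunfeld et al.\ \cite{Br}, whose trees we use. Hu \cite{Hu} obtained big Ramsey structures for the generic structures of all arities.

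For infinitely many colors, Vuksanovic \cite{Vu} treated finite subsets of $\bQ$. Vlitas \cite{Vl}, extending work of Milliken, treated uniform families of finite strong subtrees of trees with constant branching. Dasilva Barbosa \cite{DB} derived the existence of finite lists of canonical relations from Ramsey degrees. For infinite substructures and finitely many colors, Dobrinen \cite{Do} proved a Borel Ramsey theorem for binary SDAP$^+$ structures. Theorem \ref{thm.B} allows infinitely many colors, infinite substructures, and higher arities together. The last of these requires trees of unbounded branching.

Section \ref{sec.end} shows that SDAP alone does not suffice and states what we leave open.

\section{Trees, shapes, and tree codings}

Fix $r\ge1$ and a finite alphabet $\Sigma$ containing $0$ and $1$. For $j\le r$, let $T_j(n)$ be the set of functions from $\{u\sse n:|u|\le j\}$ to $\Sigma$. We identify $T_0(n)$ with $\Sigma$. For $j\ge 1$, the members of $T_j(n)$ are the \emph{nodes} of $T_j$ of length $n$. They are ordered by extension, and those of length $0$ are \emph{roots}. Let $T$ be the disjoint union of $T_1,\dots,T_r$, and let $T(n)$ be its $n$-th level.

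For $t\in T_j$ and $\ell<|t|$, the \emph{letter} $t^\ell\in T_{j-1}(\ell)$ is given by $t^\ell(u)=t(u\cup\{\ell\})$. For $s\in T_{j-1}(|t|)$, let $t\cat s$ be the immediate successor of $t$ with last letter $s$. Thus a node of $T_1$ is a root followed by a word over $\Sigma$.

Let $\M$ be the set of maps $F:T\to T$, extended by the identity on $\Sigma$, such that:
\begin{enumerate}
\item $|F(t)|=\tilde F(|t|)$ for some strictly increasing $\tilde F:\om\to\om$;
\item $F(t)$ extends its \emph{stem}, which is $t$ if $t$ is a root, and $F(v)\cat F(s)$ if $t=v\cat s$.
\end{enumerate}
Such maps are built level by level, by extending the stems arbitrarily to a common length. By induction, distinct nodes have distinct stems, $F$ is injective and preserves extension, and
\begin{equation}\label{eq.val}
F(t)^{\tilde F(\ell)}=F(t^\ell),\qquad F(t)(\tilde F[u])=t(u).
\end{equation}
The set $\M$ is a monoid, and a Polish space under pointwise convergence. Let $\M_n$ consist of those $F$ which fix all nodes of length less than $n$. They satisfy $F(t)\supseteq t$ for $t\in T(n)$.

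A \emph{strong subtree} of a rooted tree has one root, has its levels inside infinitely many levels of the tree, and has exactly one node of its next level above each immediate successor of each of its nodes. Call a finite coloring \emph{admissible} if its classes are Boolean combinations of analytic sets.

\begin{thm}[Milliken, \cite{Mi}]
Given finitely many finitely branching rooted trees without terminal nodes, color admissibly the tuples of strong subtrees with a common set of levels. Then there is such a tuple $S$ for which all such tuples contained in $S$ have the same color.
\end{thm}

\begin{lem}\label{lem.R}
For each admissible coloring of $\M_n$ there is $G\in\M_n$ such that $G\M_n$ is monochromatic.
\end{lem}

\begin{proof}
Consider the cones above the nodes of $T(n)$. A tuple $S$ of strong subtrees defines $G_S\in\M_n$: send each $t\in T(n)$ to the root of $S$ above it, and each longer node to the first node of $S$ extending its stem. For $H\in\M_n$, the images under $G_SH$ of the nodes of length at least $n$ can be completed to a tuple $S'$ of strong subtrees of $S$ on the same levels. Then $G_{S'}=G_SH$. Now color $S$ by the color of $G_S$ and apply Milliken's theorem.
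\end{proof}

Let $W=(\Sigma\cup T)^d$, with $\M$ acting coordinatewise, and let $Y$ be a subset of $W$ or a tuple from $W$. Let $\cl(Y)$ be the least set of nodes which contains the nodes occurring in $Y$, is closed under meets of nodes with a common root, and is closed under taking restrictions and letters (outside $\Sigma$) at the lengths of its own members. Let $L(Y)=\{\ell_0<\ell_1<\cdots\}$ be the set of these lengths. For $t\in\cl(Y)\cap T_j(\ell_k)$, define $\pi(t)\in T_j(k)$ by $\pi(t)(u)=t(\{\ell_i:i\in u\})$, and let $\pi$ fix $\Sigma$. The \emph{shape} of $Y$ is $\pi[Y]$. The following lemma is the usual envelope argument, in the form given in \cite[Section 3]{Hu}.

\begin{lem}\label{lem.shape}
There is $F\in\M$ with $F(\pi(t))=t$ for all $t\in\cl(Y)$.
\end{lem}

\begin{proof}
By closure under meets, each root lies below at most one node of $\cl(Y)$ of length $\ell_0$. Send it there if there is one. Suppose $F$ is defined through level $k$, and let $t\in\cl(Y)$ have length $\ell_{k+1}$. Put $v=t\re\ell_k$ and $s=t^{\ell_k}$. Then $\pi(t)=\pi(v)\cat\pi(s)$ has stem $v\cat s$, and $t$ is the only node of $\cl(Y)$ of its length above this stem. Send $\pi(t)$ to $t$. Extend all remaining stems arbitrarily.
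\end{proof}

\begin{defn}\label{def.coding}
A \emph{tree coding} of $\bK$, of \emph{depth} $r$, is a pair of maps $\varphi:K\to W$ and $\psi:W\to K$ such that
\begin{enumerate}
\item $\psi F\varphi$ is an embedding of $\bK$ into itself for every $F\in\M$;
\item for each $n$, the size of $L(\varphi[X])$ is bounded over $n$-element sets $X\sse K$.
\end{enumerate}
By $\cl(X)$, $L(X)$, and the shape of $X$ we mean those of $\varphi[X]$, and likewise for tuples.
\end{defn}

By (2), the $n$-tuples have finitely many shapes. In depth one, $L(X)$ consists of the lengths of meets of pairs of nodes occurring in $\varphi[X]$. So (2) is then automatic, and the shape of a tuple is determined by the shapes of its $4$-tuples, repetitions allowed.

\section{Canonical forms of Borel maps}

This section contains the tree theorem behind Theorem \ref{thm.B}. For $F\in\M$ put
\[
F\tr n=\{F(t)\re n:|F(t)|\ge n\}.
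\]
A \emph{shift} is a map $\theta:T(n)\to T(m)$ with $\theta(t)\supseteq t$. It is a \emph{unit} shift if $m=n+1$. For $a\sse T(n)$, let $a^*$ be the set of all nodes $t\cat s$ with $t\in a$ and $s\in a\cup\Sigma$.

We have $F\tr0=T(0)$. If $n\in\ran\tilde F$, then $F\tr{n+1}=F\tr n^*$. Otherwise, $F\tr{n+1}$ is the image of $F\tr n$ under a unit shift. Conversely, each sequence of such steps with infinitely many stars comes from a unique $F$, and $F\tr n$ determines the first $n$ steps. We also note:
\begin{enumerate}
\item[(T1)] $(HF)\tr{\tilde H(n)}=H[F\tr n]$ for $H\in\M$, and $(HF)\tr n=F\tr n$ for $H\in\M_n$.
\item[(T2)] Let $a=F\tr n$, and let $F_a$ continue $a$ with stars only. Then $F=HF_a$ for some $H\in\M_n$.
\end{enumerate}
For (T2), put $H(F_a(t))=F(t)$ and extend the remaining stems arbitrarily.

\begin{thm}\label{thm.tree}
Let $I$ be finite and $f:I\times\M\to2^\om$ be Borel. There are $G\in\M$, an equivalence relation $\approx$ on $I$, downward closed sets $V(i,F)\sse\bigcup_nF\tr n$, and sets $\Lambda(i,F)\sse\ran\tilde F$, such that:
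\begin{enumerate}
\item each node of $V(i,F)$ whose length is not in $\Lambda(i,F)$ has exactly one immediate successor in $V(i,F)$;
\item $f(i,GF)=f(j,GF')$ if and only if $i\approx j$, $V(i,F)=V(j,F')$, and $\Lambda(i,F)=\Lambda(j,F')$.
\end{enumerate}
\end{thm}

\begin{proof}
We adapt the mixing method of \cite{PV}, comparing only approximations on a common level. For a point $x=(i,F)$, write $Hx=(i,HF)$ and $x\tr n=(i,F\tr n)$. Call $a=x\tr n$ a \emph{trace} of length $n$, and let $[a]$ be the set of points with this trace. Shifts, stars, and set operations apply to the second coordinate of a trace. For traces of equal length, write $a\sim b$ if $f(x)=f(y)$ for some $x\in[a]$ and $y\in[b]$. This relation passes to restrictions.

\smallskip\noindent\textbf{Step 1.} \emph{We may assume the following for all $n$.}
\begin{enumerate}
\item[(A)] \emph{The bit $f(x)(n)$ depends only on $x\tr n$.}
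\item[(B)] \emph{If $a\sim b$ have length $n$ or $n+1$ and $H\in\M_n$, then $f(Hx)=f(Hy)$ for some $x\in[a]$ and $y\in[b]$.}
\end{enumerate}
Given $G_0,\dots,G_{n-1}$, let $g(x)=f(G_0\cdots G_{n-1}x)$. Let $x_a$ be the point continuing $a$ with stars only. Color $H\in\M_n$ by two pieces of data. The first is the list of bits $g(Hx_a)(n)$, for $a$ of length $n$. The second is the set of pairs $(a,b)$ of length $n$ or $n+1$ such that $g(Hx)=g(Hy)$ for some $x\in[a]$, $y\in[b]$. This coloring is admissible, so Lemma \ref{lem.R} gives $G_n\in\M_n$ with $G_n\M_n$ monochromatic. The products $G_0\cdots G_n$ converge to some $G_\infty$, which lies in $G_0\cdots G_n\M_n$ for every $n$. By (T2), the map $x\mapsto f(G_\infty x)$ satisfies (A) and (B). We replace $f$ by this map.

By (A), $f(x)=f(y)$ if and only if $x\tr n\sim y\tr n$ for infinitely many, equivalently all, $n$.

\smallskip\noindent\textbf{Step 2.} \emph{The relation $\sim$ is transitive.}
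Let $a\sim b\sim c$ have length $n$, and let $C$ be the analytic set of values of $f$ on $[c]$. By Lemma \ref{lem.R} and (T2), there is $H\in\M_n$ such that $f(Hy)\in C$ holds for all $y\in[b]$ or for none. By (B) for $b\sim c$, it holds for all. Then (B) for $a\sim b$ gives $x\in[a]$ with $f(Hx)\in C$, so $a\sim c$.

Call $a$ \emph{silent} if $a^*\sim\rho[a]$ for some unit shift $\rho$. A shift $\theta$ on $T(n)$ extends to an $H\in\M_n$ which sends each longer node to its stem. Applying (B) and (T1) to this $H$ gives:
\begin{enumerate}
\item[(C)] \emph{$a\sim b$ if and only if $\theta[a]\sim\theta[b]$. If $a^*\sim b^*$, then $\theta[a]^*\sim\theta[b]^*$. If $a$ is silent, so is $\theta[a]$.}
\end{enumerate}

\smallskip\noindent\textbf{Step 3.} \emph{Essential nodes.}
Let $E(a)$ be the set of nodes $t$ such that $\rho[a]\not\sim\rho'[a]$ for some unit shifts $\rho,\rho'$ differing only at $t$. Clearly $E(a)\sse a$. We claim:
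\begin{enumerate}
\item[(E1)] \emph{If $a\sim b$, then $E(a)=E(b)\sse a\cap b$.}
\item[(E2)] \emph{$E(\theta[a])\sse\theta[E(a)]$ for every shift $\theta$.}
\item[(E3)] \emph{If $a\sim b$, and $\theta,\theta'$ are shifts to the same level which agree on $E(a)$, then $\theta[a]\sim\theta'[b]$.}
\end{enumerate}
Statement (E1) follows from (C). For (E2), it suffices to treat a unit shift $\rho$. Given $t\in a\setminus E(a)$, change $\rho$ at $t$ to obtain $\rho'$. Then $\rho[a]\sim\rho'[a]$ and $\rho(t)\notin\rho'[a]$, so $\rho(t)\notin E(\rho[a])$ by (E1). For unit shifts, (E3) follows by changing one value at a time and using (C). The general case follows level by level, using (E2).

Call $a$ \emph{steady} if equality holds in (E2) for all $\theta$, and either $a$ is silent or no shift of $a$ is silent. Every trace has a steady shift: make it silent if possible, and then minimize the size of $E$. Shifts of steady traces are steady.

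\smallskip\noindent\textbf{Step 4.} \emph{If $a\sim b$ are steady and not silent, then there are a shift $\theta$ and a trace $c$ such that}
\begin{equation}\label{eq.link}
\theta[a]^*\sim c^*\sim\theta[b]^*\quad\text{and}\quad c\cap\theta[a]=E(\theta[a]).
\end{equation}
First suppose that $a\cap b=E(a)$. We find $\theta$ with $\theta[a]^*\sim\theta[b]^*$. Choose $x\in[a]$ and $y\in[b]$ with $f(x)=f(y)$, and follow their traces until one of them is about to take a star. At that level they are $\theta[a]\sim\theta'[b]$, for some shifts $\theta,\theta'$. By (E1) and steadiness, $\theta$ and $\theta'$ agree on $E(a)=a\cap b$, so we may take $\theta=\theta'$. If only $x$ takes a star, then $\theta[a]^*\sim\rho\theta[b]\sim\rho\theta[a]$ for a unit shift $\rho$. This is impossible, since $\theta[a]$ is not silent. The same holds for $y$. Hence both take a star, and $\theta[a]^*\sim\theta[b]^*$.

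In general, choose unit shifts $\rho,\rho'$ which agree exactly on $E(a)$. The traces $\rho[a]$, $\rho'[a]$, $\rho[b]$ are equivalent, and the middle one meets each of the others in $E(\rho[a])$. Apply the special case to the first two traces, shift all three, and apply it to the last two. By (C), this gives \eqref{eq.link}, with $c$ the resulting shift of $\rho'[a]$.

Property \eqref{eq.link} survives further shifts. By (E1), it implies that every node of $E(\theta[a]^*)$ extends a node of $E(\theta[a])$.

\smallskip\noindent\textbf{Step 5.} \emph{The invariants.}
Build $G$ level by level. At level $n$, the stems of the nodes in any trace of length $n$ again form a trace. There are finitely many of these. So we can extend the stems by one shift in such a way that, for all traces $a,b$ of length $n$, the trace $G[a]$ is steady and
\begin{enumerate}
\item[(D)] \emph{if $G[a]\sim G[b]$ are not silent, then $G[a]^*\sim G[b]^*$, and every node of $E(G[a]^*)$ extends a node of $E(G[a])$.}
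\end{enumerate}
For $x=(i,F)$, let $a_n=G[x\tr n]$. By (T1), these are traces of $Gx$. Put
\begin{align*}
V(x)&=\textstyle\bigcup_n\{t\in F\tr n:G(t)\in E(a_n)\},\\
\Lambda(x)&=\{n\in\ran\tilde F:a_n\text{ is not silent}\}.
\end{align*}
Let $i\approx j$ mean that $(i,T(0))\sim(j,T(0))$.

The trace $a_{n+1}$ is a shift of $a_n^*$ if $n\in\ran\tilde F$, and a shift of $a_n$ otherwise. Hence
\begin{equation}\label{eq.lam}
n\notin\Lambda(x)\iff a_{n+1}\sim\theta[a_n]\text{ for some shift }\theta.
\end{equation}
In that case $E(a_{n+1})=\theta[E(a_n)]$. If instead $n\in\Lambda(x)$, then each node of $E(a_{n+1})$ extends a node of $E(a_n)$, by (D) and (E2). So $V(x)$ is downward closed and satisfies (1).

Let $y=(j,F')$ and $b_n=G[y\tr n]$. If $f(Gx)=f(Gy)$, then $a_n\sim b_n$ for all $n$. The invariants then agree by (C), (E1), and \eqref{eq.lam}.

Conversely, suppose that the invariants agree. Then $a_0\sim b_0$. Assume $a_n\sim b_n$. If $n\in\Lambda(x)$, then $a_n^*\sim b_n^*$ by (D). One shift takes these traces to $a_{n+1}$ and $b_{n+1}$, so $a_{n+1}\sim b_{n+1}$. If $n\notin\Lambda(x)$, write $a_{n+1}\sim\theta[a_n]$ and $b_{n+1}\sim\theta'[b_n]$. Since $V(x)=V(y)$, we have $\theta[E(a_n)]=\theta'[E(a_n)]$, so the two shifts agree on $E(a_n)$. By (E3), $a_{n+1}\sim b_{n+1}$. Thus $a_n\sim b_n$ for all $n$, and $f(Gx)=f(Gy)$.
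\end{proof}

\section{Big Ramsey structures and canonical colorings}

We first treat finitely many colors. The minimization in the next proof is due to Hubi\v cka and Zucker \cite{HZ}.

\begin{thm}\label{thm.brs}
A \Fraisse\ structure with a tree coding has finite big Ramsey degrees. If the coding has depth one, then the structure admits a big Ramsey structure.
\end{thm}

\begin{proof}
Let $\chi$ be a finite coloring of $K^n$. Color $F\in\M$ by the values $\chi(\psi F(A))$, where $A$ ranges over the shapes of $n$-tuples, and take $G$ from Lemma \ref{lem.R}. By Lemma \ref{lem.shape}, the color of $\psi G\varphi(\bar x)$ depends only on the shape of $\bar x$. This bounds the degrees.

Now suppose that the depth is one. Choose an embedding $\eta:\bK\to\bK$ whose image realizes as few shapes of $4$-tuples as possible, and replace $\varphi$ by $\varphi\eta$. Then every subcopy realizes all shapes of $4$-tuples.

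Let $h:\bK\to\bK$ be any embedding. Apply the first paragraph to the coloring which assigns to a $4$-tuple $\bar x$ the shape of $h(\bar x)$. The resulting embedding $g=h\psi G\varphi$ induces a map on the finite set of shapes of $4$-tuples. This map is onto, so it is a permutation. Some positive power of $g$ therefore preserves the shapes of $4$-tuples, and hence of all tuples. Its image lies in $h[K]$.

Thus every shape occurs in every subcopy, and every finite coloring of $n$-tuples takes, on some subcopy, at most as many values on the embeddings of a given finite structure as those embeddings have shapes. So the expansion of $\bK$ by the shapes of $4$-tuples witnesses the exact degrees for embeddings. That is, it is a big Ramsey structure.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.B}]
Apply Theorem \ref{thm.tree} to the Borel map $f(A,F)=c(\psi F[A])$ on $I\times\M$. By part (2) of that theorem, $V(A,F)$ and $\Lambda(A,F)$ depend only on $A$ and $F[A]$. Let $\hat A$ be the closure of the set of nodes occurring in $A$ under all restrictions and letters. Fix $S\in\M$ with $\tilde S(n)=2n+1$, and let $F'=SF$ for some $F\in\M$.

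We claim that every $u\in V(A,F')$ lies below a node of $F'[\hat A]$. Suppose not. Take a shortest $w$ with $u\sse F'(w)$. Let $w_0$ be its shortest initial segment outside $\hat A$, and let $z$ be the stem of $F'(w_0)$. Then $z\sse u$, so $z\in V(A,F')$. The length of $z$ is even, so $z$ has an immediate successor $z'$ in $V(A,F')$. Define $F''$ with the same levels as $F'$, agreeing with $F'$ on $\hat A$ and on all nodes shorter than $w_0$, but with $z'\not\sse F''(w_0)$. This is possible because the stems at nodes of $\hat A$ involve only nodes of $\hat A$. Then $z'\notin F''\tr{|z'|}$, although $V(A,F'')=V(A,F')$. This contradiction proves the claim.

Likewise, $\Lambda(A,F')$ contains only lengths of nodes in $F'[\hat A]$. Indeed, any later levels of $F'$ can be made arbitrarily large without changing $F'[A]$.

Given $X$ of shape $A$, take $F$ from Lemma \ref{lem.shape}, so that $F[A]=\varphi[X]$ and $F[\hat A]\sse\cl(X)$. Put
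\[
e=\psi GS\varphi,\qquad V(X)=S^{-1}[V(A,SF)],\qquad\Lambda(X)=\tilde S^{-1}[\Lambda(A,SF)].
\]
The nodes of odd length in $V(A,SF)$ lie in the range of $S$, and those of even length have successors in $V(A,SF)$. Hence $V(X)$ and $\Lambda(X)$ determine $V(A,SF)$ and $\Lambda(A,SF)$. As $c(e[X])=f(A,GSF)$, this proves the first assertion.

Suppose now that the shapes are finite. There are only countably many finite sets, so any coloring of them extends, after renaming the colors, to a Borel map. In this case $V(A,SF)$ is the downward closure of $SF[P]$, and $\Lambda(A,SF)=\tilde S\tilde F[J]$, where $P=(SF)^{-1}[V(A,SF)]\sse\hat A$ and $J$ is a set of levels of $\hat A$. The pair $(P,J)$ takes finitely many values and depends continuously on $F$. By Lemma \ref{lem.R}, there is $G'$ such that it has a constant value $(P_A,J_A)$ on $G'\M$, for each $A\in I$. Replace $e$ by $\psi GSG'\varphi$. Since $G'$ is injective, we may now take $V(X)$ to be the downward closure of $F[P_A]$, and $\Lambda(X)=\tilde F[J_A]$.
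\end{proof}

\section{\Fraisse\ structures with tree codings}

We now prove Theorem \ref{thm.A}. Each construction works for every sufficiently large alphabet. We use freely that a \Fraisse\ structure embeds every countable structure whose age is contained in its own.

\subsection{Simple structures}
Let $\bK$ be a binary \Fraisse\ structure with a simple theory. We write $\acl$ for algebraic closure among imaginaries, and $A\perp_CB$ for forking independence. The \emph{strong type} over $C$ is the type over $\acl(C)$. By $\om$-categoricity, the number of strong $1$-types over a finite set is bounded in terms of the size of the set.

\begin{fact}\label{fact}
The following hold, also for imaginaries.
\begin{enumerate}
\item Every element has finite SU-rank.
\item (One-basedness) $A\perp_{\acl(A)\cap\acl(B)}B$.
\item (Trivial dependence) If $A\perp_CB_1$ and $A\perp_CB_2$, then $A\perp_CB_1B_2$.
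\item (Independence theorem) Suppose that $B_1\perp_CB_2$, that $x_i\perp_CB_i$ for $i=1,2$, and that the tuples $x_1,x_2$ have the same strong type over $C$. Then some $x$ of this strong type satisfies $x\perp_CB_1B_2$ and $\tp(x/CB_i)=\tp(x_i/CB_i)$ for $i=1,2$.
\end{enumerate}
\end{fact}

For (1)--(3) see \cite{K16,K18}, and also \cite{BFM}. Statement (4) holds in all supersimple theories \cite{Wa}. To apply it repeatedly, we need control over strong types.

\begin{lem}\label{lem.stp}
Let $B\sse A\sse K$ be finite. Suppose that $x,x'\in K$ have the same strong type over $B$ and the same type over $A$, and are both independent from $A$ over $B$. Then they have the same strong type over $A$.
\end{lem}

\begin{proof}
Replacing $x'$ within its strong type over $A$, we may assume $x\perp_Ax'$, and hence $x\perp_Bx'$. Let $A^+$ list $A$ together with imaginary names for the strong $1$-types over $A$. Some automorphism fixes $\acl(B)$ and sends $x$ to $x'$. Apply the independence theorem to $A^+$ and its image under this automorphism. This gives $A_1^+$ such that $A_1^+x$ and $A_1^+x'$ both have the type of $A^+x$. In particular, $x$ and $x'$ have the same strong type over the corresponding copy $A_1$ of $A$. Since the language is binary, $A_1xx'$ and $Axx'$ have the same type. The lemma follows.
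\end{proof}

In a partial order, write $\dn p=\{p':p'\le p\}$.

\begin{lem}\label{lem.scaffold}
There are $k<\om$, a partial order $P=\{p_0,p_1,\dots\}$ listed along a linear extension, and a map $p\mapsto\bar p$ from $P$ onto a subset of $K$ containing a copy of $\bK$, such that for all $n$,
\[
|\dn p_n|\le k\quad\text{and}\quad\bar p_n\perp_{\{\bar p\,:\,p<p_n\}}\{\bar p_m:m<n\}.
\]
\end{lem}

\begin{proof}
Let $P_0$ be the family of algebraically closed sets contained in $\acl(x)$ for some $x\in K$, ordered by inclusion. Fix $x$, of SU-rank $m$. Chains in $P_0$ below $\acl(x)$ have at most $m$ steps. The minimal closed proper extensions of a closed set $b$ within $\acl(x)$ are pairwise independent over $b$ by Fact \ref{fact}(2), and hence independent by (3). So there are at most $m$ of them. Therefore the principal ideals of $P_0$ have bounded size. Form $P$ by adding each $x\in K$ as a maximal element above $\acl(x)$.

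Work in a countable elementary extension of $\bK$, which is isomorphic to $\bK$. Put $\bar x=x$. For $b\in P_0$, pick $x$ with $b\sse\acl(x)$, and let $\bar b$ realize $\tp(x/b)$. Make these choices so that each $\bar b$ is independent over $b$ from $K$ together with all the other chosen elements. Note that $b\sse\acl(\bar b)$.

List $P$ in order type $\om$ along a linear extension. For $p_n\in K$ the independence is trivial, as $\bar p_n$ is algebraic over the base. Let $p_n=b\in P_0$. Let $b^-$ be the union of the members of $P_0$ properly contained in $b$, and let $D$ be the union of those which do not contain $b$. For each $b'$ of the second kind, $b\cap b'\sse b^-$, so $b\perp_{b^-}b'$. By triviality, $b\perp_{b^-}D$.

Let $C=\{\bar p:p\not\ge b\}$. By our choices, $b\perp_DC$ and $\bar b\perp_bDC$. Transitivity gives $\bar b\perp_{b^-}C$. Finally, $C$ contains all earlier $\bar p_m$, and $b^-$ is algebraic over its subset $\{\bar p:p<b\}$. This gives the required independence.
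\end{proof}

\begin{prop}\label{prop.simple}
$\bK$ has a tree coding of depth one.
\end{prop}

\begin{proof}
Take $k$ and $P$ from Lemma \ref{lem.scaffold}, and let $\Sigma$ contain all $2$-types, including those of equal elements. We define \emph{terms} $u$ and their values $\bar u\in K$ by recursion. A term of length $n$ is a triple $u=(t,B,q)$, where $t\in T_1(n)$, $B$ is a downward closed set of fewer than $k$ shorter terms, and $q$ is a strong $1$-type over the set $\bar B$ of their values. We put $v<u$ if $v\in B$. There are finitely many terms of each length, and we assign values in order of length.

We will ensure that $\bar u$ realizes $q$ and is independent over $\bar B$ from all earlier values. By induction on the last term involved, this implies
\begin{equation}\label{eq.ind}
\bar A_1\perp_{\overline{A_1\cap A_2}}\bar A_2\quad\text{for finite downward closed sets }A_1,A_2.
\end{equation}

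To define $\bar u$, we choose a $2$-type $\sigma_v$ for each earlier term $v\notin B$ in turn. Let $A\supseteq B$ be a downward closed set on which these choices have been made. A \emph{solution} for $A$ is a realization $x$ of $q$ such that $x\perp_{\bar B}\bar A$ and $\tp(x,\bar v)=\sigma_v$ for all $v\in A\setminus B$. We choose $\sigma_v$ so that $B\cup\dn v$ has a solution. If $v$ has length $m<n$ and the letter $t^m$ is a possible choice, then we take $\sigma_v=t^m$.

We check, by induction on $|A|$, that every $A$ as above has a solution. This is clear if $A=B$, or if $A\setminus B$ has only one maximal element. Otherwise, $A=A_1\cup A_2$ for smaller downward closed sets containing $B$. By Lemma \ref{lem.stp}, their solutions have the same strong type over $\overline{A_1\cap A_2}$. By \eqref{eq.ind} and the independence theorem, they amalgamate to a solution for $A$.

In particular, there is always a possible choice of $\sigma_v$: take a nonforking extension of the strong type of a solution for $B\cup(\dn v\setminus\{v\})$. At the end, let $\bar u$ be a solution for the set of all earlier terms.

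Let $t_n\in T_1(n)$ have root $0$ and letters $t_n^m=\tp(\bar p_n,\bar p_m)$. We claim that for each $G\in\M$ there are terms
\[
u_n=(G(t_n),\{u_m:p_m<p_n\},q_n)
\]
such that the map $\bar p_n\mapsto\bar u_n$ is elementary. Given $u_m$ for $m<n$, extend the map defined so far to an automorphism $g$. Let $B=\{u_m:p_m<p_n\}$, and let $q_n$ be the strong type of $g(\bar p_n)$ over $\bar B$. By \eqref{eq.val}, the letter of $G(t_n)$ at the length of $u_m$ is $\tp(g(\bar p_n),\bar u_m)$. By induction on $m$, this letter was chosen as $\sigma_{u_m}$ whenever $u_m\notin B$, since $g(\bar p_n)$ is a solution for $B\cup\dn u_m$. So $\bar u_n$ has the correct $2$-type with every $\bar u_m$. The language is binary, and the claim follows.

It remains to remove the dependence of $q_n$ on $G$. For $\mathbf t\in T_1^k$, consider the terms $u$ such that all members of $\dn u$ have their nodes among $\mathbf t$. Their number is bounded independently of $\mathbf t$ and $\Sigma$. So we may list their values as $\psi_0(i,\mathbf t)$, for $i\in\Sigma$. By Lemmas \ref{lem.R} and \ref{lem.shape}, there is $G$ such that, for all $w,w'\in\Sigma\times T_1^k$, the type of $(\psi_0GFw,\psi_0GFw')$ does not depend on $F\in\M$. Here we use that such pairs have finitely many shapes.

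Apply the claim to this $G$. For $x\in K$, choose $n$ such that $\bar p_n$ corresponds to $x$ in the copy of $\bK$ from Lemma \ref{lem.scaffold}. Let $\mathbf t$ list $\{t_m:p_m\le p_n\}$, choose $i$ with $\psi_0(i,G\mathbf t)=\bar u_n$, and put $\varphi(x)=(i,\mathbf t)$. Let $\psi=\psi_0G$, extended arbitrarily to $W$. Then $\psi\varphi$ is an embedding, and by the choice of $G$, so is every $\psi F\varphi$.
\end{proof}

\subsection{Structures with SDAP$^+$}
Let $\bK$ be binary with SDAP$^+$, and let $\bT$ be its perfect diagonal coding tree, with lexicographic order $\prec$. We identify coding nodes with the vertices they represent. Passing to a subtree in the space $\mathcal T$ of \cite{CDP}, we may assume that the critical levels are positive and at least two apart. By \cite[Convention 2.16]{CDP}, each $1$-type $\gamma$ belongs to one root, above which the coding nodes of type $\gamma$ are dense. We use the two parts of SDAP$^+$ in the following forms \cite[Definitions 2.21 and 2.19]{CDP}.
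\begin{enumerate}
\item[(S)] Let $x,y$ be distinct coding nodes, and let $u,v$ be their restrictions to a level below both. There are $u'\supseteq u$ and $v'\supseteq v$ in $\bT$ with this property: for each $v''\supseteq v'$ and each coding node $x'\supseteq u'$ longer than $v''$ with $\tp(x')=\tp(x)$, some coding node $y'\supseteq v''$ longer than $x'$ satisfies $\tp(x',y')=\tp(x,y)$.
\item[(EP)] Suppose that the next level of a subtree $A$ above an initial segment contains a splitting node. Then every $+$-similarity copy of that initial segment in $\bT$ extends to a similarity copy of $A$.
\end{enumerate}
Let $R(\gamma,\delta)$ be the set of types $\tp(x,y)$, where $x\prec y$ are incomparable coding nodes of types $\gamma,\delta$.

\begin{lem}\label{lem.age}
Let $\gamma_1,\dots,\gamma_n$ have nondecreasing roots, and let $\sigma_{ij}\in R(\gamma_i,\gamma_j)$ for $i<j$. Then $\bK$ has vertices $x_i$ of type $\gamma_i$ with $\tp(x_i,x_j)=\sigma_{ij}$.
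\end{lem}

\begin{proof}
First let $u\prec v$ be incomparable nodes above the roots of $\gamma,\delta$, and let $\sigma\in R(\gamma,\delta)$. We show that $\sigma$ is realized by coding nodes which extend $u$ and $v$ and are longer than both.

Apply (S) to a pair witnessing $\sigma$, just above its meet, or at the roots if these differ. Choose a splitting node $u_0\supseteq u'$ and a longer splitting node $v_0\supseteq v'$. Then (S) gives still longer coding nodes $x\supseteq u_0$ and $y\supseteq v_0$ realizing $\sigma$. Let $A$ be generated by $x$, $y$, and two longer coding nodes branching off at $u_0$ and $v_0$. Now choose a splitting node above $u$ which is longer than $v$, and extend $v$ to its length. These two nodes, with their meet if there is one, form a $+$-similarity copy of the part of $A$ below the level of $v_0$. By (EP), it extends to a copy of $A$. The images of $x$ and $y$ are as required.

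Choose incomparable nodes $t_1\prec\dots\prec t_n$ above the appropriate roots. For $j=2,\dots,n$ in turn, realize $\sigma_{1j}$ above $t_1$ and $t_j$, and replace these two nodes by the extensions given by (S). Choose a sufficiently long coding node $x_1\supseteq t_1$ of type $\gamma_1$. By (S), there are longer coding nodes $y_j\supseteq t_j$ with $\tp(x_1,y_j)=\sigma_{1j}$. Every coding node of type $\gamma_j$ above $y_j\re(|x_1|+1)$ has this same type with $x_1$. Replace $t_j$ by that restriction and continue with $t_2,\dots,t_n$.
\end{proof}

\begin{prop}
$\bK$ has a tree coding of depth one whose shapes are the similarity types.
\end{prop}

\begin{proof}
Identify $\bK$ with a diagonal antichain $\bD\sse\bT$, using \cite[Lemma 3.6]{CDP}. Let $\Sigma$ contain the $1$-types, the roots, and the passing types. Order $\Sigma$ so that $0<1$ and the roots keep their order. Order $T_1$ lexicographically, with initial segments first. Every $F\in\M$ preserves this order.

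A node $x\in\bD$ is a root followed by a word of passing types. Keep its root and its letters at the coding levels of $\bD$. Replace every other letter by $0$, except that we write $1$ where $x$ leaves a splitting node of $\bD$ to the right. Call the result $t_x$, and put $\varphi(x)=(\tp(x),t_x)$. The shape of a subset of $\bD$ records exactly the order $\prec$, the relative lengths of meets, the $1$-types, and the passing types. This is its similarity type.

Consider the pairs $(\gamma,t)$ with $t$ above the root of $\gamma$, ordered first by $t$ and then by $\gamma$. Assign to $(\gamma,s)<(\delta,t)$ a member of $R(\gamma,\delta)$ as follows. If $|s|\ne|t|$, and the letter of the longer node at the length of the shorter one describes, together with $\gamma$ and $\delta$, a member of $R(\gamma,\delta)$, then use that member. Otherwise use any member. By Lemma \ref{lem.age}, the resulting structure has an embedding $\psi$ into $\bK$. By \eqref{eq.val}, each $F\varphi$ embeds $\bK$ into this structure.
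\end{proof}

\subsection{Convex equivalence relations}
For $\mathcal{COE}_{n,p}$, consider $T_1^{n+1}\times p$ with its lexicographic order. Color each point by its last coordinate, and let $E_i$ be agreement on the first $n-i$ coordinates, for $i<n$. The monoid $\M$ acts on this structure by embeddings. Its age lies in $\mathcal{COE}_{n,p}$, and it embeds the \Fraisse\ limit because $T_1$ contains a copy of $\bQ$. Embeddings in the two directions form a tree coding of depth one.

\subsection{Unrestricted structures and free superpositions}
In depth greater than one, we must bound $L(X)$. Following the idea of \cite{BCHKV,Br}, we make the different trees split on different levels. Write the level $ri+o-1$, where $1\le o\le r$, as $(i,o)$, and call $o$ its \emph{offset}. Call a set $u=\{(i_1,o_1)>\dots>(i_m,o_m)\}$ \emph{$j$-good} if $i_1>\dots>i_m$ and $o_p>j-p$ for all $p$. Call $t\in T_j$ \emph{regular} if it vanishes on sets which are not $j$-good, and its value on a $j$-good set depends only on $(i_1,\dots,i_m)$.

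\begin{lem}\label{lem.reg}
If $Z$ is a set of $n$ regular nodes, then $|L(Z)|$ is bounded in terms of $n$ and $r$.
\end{lem}

\begin{proof}
For $j\ge2$, the letters of a regular node of $T_j$ are regular, and they are identically zero at offsets less than $j$. The meet of two incomparable regular nodes of $T_j$ has offset $j$. Indeed, if they differ at $u$, then they still differ after $o_1$ is lowered to $j$.

Let $Z_r=Z\cap T_r$, and let $L_r$ consist of the lengths of the nodes of $Z$ and of meets in $Z_r$. For $j=r-1,\dots,1$, let $Z_j$ consist of $Z\cap T_j$, the letters of members of $Z_{j+1}$ at levels in $L_{j+1}$, and the zero node of length $\max L_r$. Let $L_j$ be $L_{j+1}$ together with the lengths of meets in $Z_j$. The levels in $L_1\setminus L_{j+1}$ have offset at most $j$, so members of $Z_{j+1}$ have zero letters there. Hence the restrictions of members of $\bigcup_jZ_j$ to levels in $L_1$ form a set closed under all the operations defining $\cl(Z)$. Thus $L(Z)\sse L_1$, and $|L_1|$ is bounded.
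\end{proof}

An \emph{unrestricted} class \cite[Definition 5.3]{CDP} is given by nonempty isomorphism-closed sets $\mathcal C_m$ of $m$-element structures in the $m$-ary part of the language. Its members are the structures whose $m$-ary relations induce a member of $\mathcal C_m$ on each $m$-element set. Relations hold only on tuples of distinct vertices.

Let $\bK$ be the limit of such a class, with universe $\om$ and arities at most $r+1$. Let $\varphi(v)\in T_r$ be the regular node of length $(v,r)$ whose value on an $r$-good set is the $(m+1)$-ary structure induced on $(v,i_1,\dots,i_m)$. Define a structure on $T_r$ as follows. If $|t_0|>\dots>|t_m|$ and $t_0(\{|t_1|,\dots,|t_m|\})$ belongs to $\mathcal C_{m+1}$, put this structure on $(t_0,\dots,t_m)$. On every other $(m+1)$-element set, put any member of $\mathcal C_{m+1}$. Let $\psi$ embed the result into $\bK$. By \eqref{eq.val} and Lemma \ref{lem.reg}, $(\varphi,\psi)$ is a tree coding.

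Finally, let $\bK$ be a free superposition as in Theorem \ref{thm.A}(e). Its reducts $\bK_1,\dots,\bK_m$ are the given structures. Code them by pairs $(\varphi_i,\psi_i)$ over a common alphabet, using a common depth $r$ for the unrestricted ones. Compose each coding of depth one with the map on $T_1$ which repeats every letter $r$ times. Then all nodes used are regular. By Lemma \ref{lem.reg}, the map $\varphi=(\varphi_1,\dots,\varphi_m)$ into $W=\prod_iW_i$ satisfies Definition \ref{def.coding}(2).

Let $g_i:W\to K$ be the $i$-th projection followed by $\psi_i$. There is a structure on $W$, with age contained in that of $\bK_i$, such that $g_i$ is an embedding on every set on which it is injective. For a finite part of $W$, start with its image and duplicate vertices one at a time by disjoint amalgamation. Then use compactness. Superpose these $m$ structures and let $\psi$ embed the result into $\bK$. Each $g_iF\varphi=\psi_iF\varphi_i$ is an embedding of $\bK_i$, so $\psi F\varphi$ is an embedding of $\bK$.

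For binary languages, all these constructions can be carried out with $r=1$. Theorem \ref{thm.A} now follows from Theorem \ref{thm.brs} and Zucker's theorem \cite{Zu}.

\section{Concluding remarks and open problems}\label{sec.end}

It is natural to try to replace SDAP$^+$ by SDAP alone \cite[Definition 2.8]{CDP}. This is impossible, even for finite colorings of vertices.

\begin{prop}
There is a binary \Fraisse\ class with SDAP in whose limit a vertex has infinite big Ramsey degree.
\end{prop}

\begin{proof}
Sauer \cite{Sa} found a homogeneous directed graph $\mathbf H$ in which a vertex has infinite big Ramsey degree. Replace each vertex by an infinite class of a new equivalence relation. The result $\bK$ is homogeneous, and its age has disjoint amalgamation. Every subcopy of $\bK$ projects onto a copy of $\mathbf H$, so the vertex degree is still infinite.

To verify SDAP, let $\mathbf C$ extend $\mathbf A$ by vertices $v,w$. Obtain $\mathbf A'$ by adding to $\mathbf A$ a new vertex from the class of $v$ and one from the class of $w$. Any two distinct realizations of $\tp(v/\mathbf A')$ and $\tp(w/\mathbf A')$ lie in those same classes. They therefore form a copy of $\mathbf C$ over $\mathbf A$, whatever their types over a larger structure.
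\end{proof}

\begin{rem}
We have treated LSDAP$^+$ only through the classes $\mathcal{COE}_{n,p}$. For these, our shapes record more than the similarity types of \cite{CDP}, and some refinement is necessary. Enumerate $\bQ_{\bQ}$, the limit with one convex equivalence relation, and let $b(x)$ be the first vertex in the class of $x$. For inequivalent $x<y$, the pairs $(b(x),x)$ and $(b(y),y)$ can be interleaved in the enumeration in six ways. Each way occurs in every subcopy, as one sees by choosing the two classes and the two vertices in the required order. A two-element diagonal antichain representing an inequivalent pair has at most four similarity types.
\end{rem}

For simple structures, Theorem \ref{thm.brs} finds the exact degrees by a minimization, and we do not have an explicit list of the shapes which survive it. We also do not have one model-theoretic hypothesis covering both simple structures and linear orders. The natural candidate is NTP$_2$.

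\begin{question}
Does every binary \Fraisse\ structure whose theory is NTP$_2$ have a tree coding?
\end{question}

\end{document}
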